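\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem*{Structure}{Structure of the Paper}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Sc}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
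\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Hearing a pinched locally homogeneous three-manifold]{On Hearing the Shape of a Pinched Locally Homogeneous Three-Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there is a universal constant $\delta<1$ such that every closed locally homogeneous three-manifold with $\delta$-pinched positive sectional curvature is determined up to isometry by its Laplace spectrum among \emph{all} closed Riemannian manifolds. In particular, this holds for every left-invariant metric on $S^3$ or $\SO(3)$ near the bi-invariant one. For pinched metrics, this answers a question of Lin, Schmidt and Sutton. The main step is a sharp inequality among the first six heat invariants of a nearly round three-manifold, in which equality characterizes local homogeneity. We also show that isospectral quotients of a Berger sphere are isometric, except possibly for an explicit discrete set of Berger metrics, none of which has non-negative curvature.
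\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

In dimension three, constant curvature can be heard. Berger showed that a closed manifold isospectral to a three-manifold of constant sectional curvature has the same constant curvature \cite{Berger}, and Tanno extended this to dimensions four and five \cite{Tanno73}. Ikeda and Yamamoto proved that isospectral three-dimensional spherical space forms are isometric \cite{IY, Yamamoto, Ikeda}. Hence each of these space forms is determined by its spectrum among all closed Riemannian manifolds. (Manifolds in this article are connected, and the spectrum is that of the Laplacian on functions.)

The geometrization of three-manifolds calls for a wider class of model metrics, the locally homogeneous ones. Lin, Schmidt and Sutton began the study of their spectra in \cite{LSS1, LSS2}, and asked whether every closed locally homogeneous three-manifold is determined up to local isometry by its spectrum \cite[Section 1.1]{LSS1}. The manifolds with finite fundamental group are the quotients of left-invariant metrics on $S^3$. For these they proved that a metric close to constant curvature is determined up to local isometry \emph{among locally homogeneous three-manifolds} \cite[Theorem 1.1]{LSS1}. They also proved that a given elliptic three-manifold carries at most two locally homogeneous isometry classes with a given spectrum, and that the two are locally isometric \cite[Theorem 1.3]{LSS2}. Lauret distinguished the left-invariant metrics on $S^3$ and on $\SO(3)$ from one another by computing their first eigenvalue \cite{Lauret}, and there are analogues for the Dirac operator \cite{KS} and for one-forms \cite{HL}.

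Each of these results assumes that the competing manifold is locally homogeneous too, so that its local geometry depends on at most three parameters. We remove this assumption for pinched metrics.

\subsection{On hearing a pinched locally homogeneous three-manifold}
A metric is \emph{$\delta$-pinched}, for $0<\delta\le 1$, if after rescaling its sectional curvatures lie in $[\delta,1]$.

\begin{thm}[Spectral uniqueness]\label{thm:Main}
There is a constant $\delta\in(0,1)$ with the following property. If $(M,g)$ is a closed, $\delta$-pinched, locally homogeneous three-manifold, then every closed Riemannian manifold isospectral to $(M,g)$ is isometric to $(M,g)$.
\end{thm}

\noindent
Nothing is assumed about the topology, curvature or symmetry of the second manifold, and $\delta$ does not depend on the fundamental group of $M$. The following special case concerns a full three-parameter family of metrics.

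\begin{cor}
Every left-invariant metric on $S^3$ or $\SO(3)$ that is sufficiently close to a bi-invariant metric is determined up to isometry by its spectrum among all closed Riemannian manifolds.
\end{cor}

We have not found in the literature any closed three-manifold of non-constant curvature that is known to be determined by its spectrum. The closest analogue we know is the theorem of Hezari and Zelditch that ellipses of small eccentricity are spectrally determined among smooth plane domains \cite{HZ}; their method is dynamical and unrelated to ours. We do not compute a value of $\delta$, and we do not settle the question of Lin, Schmidt and Sutton without the pinching hypothesis.

\subsection{Detecting local homogeneity via the heat invariants}
The heat invariants $a_j=a_j(M,g)$ of a closed three-manifold are defined by
$\Tr e^{-t\Delta_g}\sim(4\pi t)^{-3/2}\sum_{j\ge0}a_jt^j$.
We repackage them by the identity of formal power series
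\[
\log\sum_{j\ge0}\frac{a_j}{a_0}\,t^j=\sum_{j\ge1}\kappa_jt^j,
\]
and we set $K_j=\kappa_j/\kappa_1^{\,j}$ when $\kappa_1=a_1/a_0$ is positive. The number $K_j$ depends only on $a_0,\dots,a_j$, and it is unchanged by rescaling and by passing to a finite cover. On the unit sphere $a_j/a_0=1/j!$, so $K_j=0$ for $j\ge2$.

\begin{thm}[A sharp inequality for the heat invariants]\label{thm:Inequality}
There are a constant $\eta>0$ and a real-analytic function $\Psi$ on $(-\eta,\eta)^2$ with the following properties. Let $(M,g)$ be any closed Riemannian three-manifold with $a_1>0$ and $|K_j|<\eta$ for $2\le j\le5$. Then
\begin{enumerate}
\item $K_5\le\Psi(K_2,K_3)$;
\item equality holds if and only if $(M,g)$ is locally homogeneous;
\item in the case of equality, the universal Riemannian cover of $(M,g)$ is determined up to isometry by $\kappa_1$, $K_2$ and $K_3$.
\end{enumerate}
\end{thm}

\noindent
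Thus, near constant positive curvature, six heat invariants decide whether a three-manifold is locally homogeneous. The idea of exhibiting a metric as the extremum of a combination of heat invariants goes back to Berger and Tanno \cite{Berger, Tanno73, Tanno80}. The difficulty here is that the set of extremals is singular. It consists of the left-invariant and the right-invariant metrics, and these two families cross at the round metric. The second variation does not see a superposition of a left-invariant and a right-invariant deformation, so such superpositions have to be excluded at fourth order.

\subsection{Distinguishing the quotients of a homogeneous three-sphere}
To pass from local isometry to isometry we must hear the deck group. View $S^3$ as the unit quaternions, and let $X_1,X_2,X_3$ be the left-invariant vector fields $x\mapsto x\qi,\,x\qj,\,x\qk$. Every left-invariant metric is isometric to one of the metrics $g_\alpha$, $\alpha\in(0,\infty)^3$, whose Laplacian is $-\sum_s\alpha_sX_s^2$.

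\begin{thm}\label{thm:Quotients}
Suppose that one of the following holds:
\begin{enumerate}
\item $\alpha_2=\alpha_3$ (a Berger metric) and $2\alpha_2/\alpha_1\notin\{3,4,5,\dots\}$;
\item $\max_s\alpha_s/\min_s\alpha_s<35/24$.
\end{enumerate}
Then any two isospectral manifolds with universal Riemannian cover $(S^3,g_\alpha)$ are isometric.
\end{thm}

\noindent
The round case is the theorem of Ikeda and Yamamoto, which we quote and do not reprove. A Berger metric has non-negative curvature exactly when $\alpha_2/\alpha_1\le4/3$, so all such metrics satisfy (1). The pairs of isometry classes that \cite[Theorem 1.3]{LSS2} leaves undistinguished are lens spaces covered by a Berger sphere. Under (1), the spectrum distinguishes them. For the Kohn Laplacian on lens spaces of prime order, a related result is proved in \cite{FKPSSZ}.

\begin{Structure}
In Section~\ref{sec:Heat} we derive a formula for the variation of $\kappa_5$ at the round metric and construct $\Psi$. In Section~\ref{sec:Local} we prove the sharp inequality for metrics on $S^3$ near the round one. Section~\ref{sec:Global} shows that the hypotheses of Theorem~\ref{thm:Inequality} force the universal cover into this neighborhood, which proves that theorem. In Section~\ref{sec:Quotients} we prove Theorem~\ref{thm:Quotients} and deduce Theorem~\ref{thm:Main}.
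\end{Structure}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Heat invariants near the round three-sphere}\label{sec:Heat}

We will not need a complete formula for $a_5$. On the round three-sphere, most terms in the perturbation series of the heat trace contribute only to the first few $\kappa_j$. The remaining term can be evaluated as a finite sum, whose summands turn out to have a common sign.

\subsection{Notation and background}\label{sec:Notation}
On a closed three-manifold,
\begin{equation}\label{eq:a012}
a_0=\vol(M),\qquad a_1=\frac16\int_M\Scal,\qquad a_2=\frac1{120}\int_M\big(\Scal^2+2|\Ric|^2\big).
\end{equation}
By the leading term formula of Gilkey and Branson--Gilkey--{\O}rsted \cite{BGO}, for $j\ge3$ the invariant $a_j$ is the integral of
\begin{equation}\label{eq:Leading}
(-1)^j\big(c_j|\nabla^{j-2}\Ric|^2+c_j'|\nabla^{j-2}\Scal|^2\big)+R_j+p_j(\Ric),\qquad c_j,c_j'>0.
\end{equation}
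Here $p_j$ is an invariant polynomial of degree $j$, and $R_j$ collects the other contractions of weight $2j$ with at least three curvature factors. After integrating by parts we may take $R_3=0$ and
\begin{align*}
R_4&=\Ric*\nabla\Ric*\nabla\Ric,\\
R_5&=\Ric*\nabla^2\Ric*\nabla^2\Ric+\nabla\Ric*\nabla\Ric*\nabla^2\Ric+\Ric*\Ric*\nabla\Ric*\nabla\Ric,
\end{align*}
where $*$ denotes a universal linear combination of contractions. In particular, $a_0,\dots,a_5$ are smooth functions on the space of metrics of Sobolev class $H^5$.

Let $g_0$ be the unit round metric on $S^3$ and $\Delta\ge0$ its Laplacian. Integrals over $(S^3,g_0)$, and the $L^2$ norm $\|\cdot\|$, refer to the invariant probability measure. The group $S^3\times S^3$ acts by $(a,b)x=axb^{-1}$, which defines the double cover $\rho:S^3\times S^3\to\SO(4)$. Let $V_k$ be the irreducible $k$-dimensional representation of $S^3$. Its set of weights is
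\[
J_k=\{1-k,\,3-k,\,\dots,\,k-1\}.
\]
For $k\ge1$, let $\cH_k\cong V_k\otimes V_k$ be the eigenspace of $\Delta$ with eigenvalue $k^2-1$. The projection $\Pi_k$ onto $\cH_k$ has kernel $k\,C^{(1)}_{k-1}(x\cdot y)$, where $C^{(\lambda)}_n$ is the Gegenbauer polynomial.

We use the standard decomposition of symmetric two-tensors on $S^3$ (see \cite{RO, Boucetta}). The divergence-free tensors are the orthogonal sum of the following pairwise inequivalent irreducible representations:
\begin{itemize}
\item the line $\R g_0$;
\item $\cS_N=\{\nabla^2\phi+(N^2-3)\phi g_0:\phi\in\cH_N\}$, for $N\ge3$;
\item spaces $\cT_N^\pm$ of trace-free tensors, of type $V_{N\mp2}\otimes V_{N\pm2}$, for $N\ge3$.
\end{itemize}
Each $\cT_N^\pm$ occurs only once among all symmetric two-tensors, and a reflection interchanges $\cT_N^+$ and $\cT_N^-$. In unitary coordinates $(z,w)$ on $\R^4=\mathbb C^2$, the complexification of one of them contains $z^{N-3}(z\,dw-w\,dz)^2$. The spaces $\cL=\cT_3^+$ and $\cR=\cT_3^-$ consist of the trace-free left-invariant and right-invariant tensors, respectively. The isotypic component of $V_5\otimes V_5$ among all symmetric two-tensors is $\{\phi g_0+\nabla^2\psi:\phi,\psi\in\cH_5\}$.

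We identify two-tensors with endomorphisms by means of $g_0$. For a symmetric endomorphism field $A$, put $P_Au=-\operatorname{div}(A\nabla u)$. If $g$ is a metric on $S^3$ and $A=g^{-1}$, then $\Delta_g$ is unitarily equivalent to the operator
\begin{equation}\label{eq:Lg}
L_g=P_A-\frac{P_A\beta}{\beta},\qquad \beta=(\det A)^{-1/4},
\end{equation}
on $L^2(S^3,g_0)$. Indeed, $\beta\Delta_g\beta^{-1}$ is real and symmetric, has the same principal symbol as $P_A$, and annihilates $\beta$.

\subsection{Perturbing the heat trace}
For a function $f(t)$, write $\langle f\rangle$ for the asymptotic expansion of $\frac4{\sqrt\pi}t^{3/2}e^{-t}f(t)$ as $t\searrow0$. Poisson summation gives $\langle\Tr e^{-t\Delta}\rangle=1$. For $j\ge2$, the number $\kappa_j(g)$ is the coefficient of $t^j$ in $\log\langle\Tr e^{-tL_g}\rangle$. For a symmetric differential operator $B$, set
\[
I_B(t)=\frac t2\int_0^t\Tr\big(Be^{-s\Delta}Be^{-(t-s)\Delta}\big)\,ds,
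\]
and let $q(B)$ be the coefficient of $t^5$ in $\langle I_B\rangle$.

\begin{lem}\label{lem:Perturb}
Let $g_\eps$ be a smooth family of smooth metrics through $g_0$.
\begin{enumerate}
\item If $L_{g_\eps}=\Delta+\eps B+O(\eps^2)$, then $K_j=O(\eps^2)$ for all $j\ge2$, and $K_5=q(B)\eps^2+O(\eps^3)$.
\item If $L_{g_\eps}=\Delta+\eps D+\eps^2B+O(\eps^3)$ and $D$ commutes with $\Delta$, then $K_3=O(\eps^3)$ and $K_5=q(B)\eps^4+O(\eps^5)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z$ be any differential operator. The trace $\Tr(Ze^{-t\Delta})$ is unchanged if $Z$ is replaced by its average over $\SO(4)$, which is a polynomial in $\Delta$. By Poisson summation, $\sum_{k\ge1}k^{2n+2}e^{-tk^2}$ is a multiple of $t^{-n-3/2}$ up to $O(t^\infty)$. Hence
\begin{equation}\label{eq:Poly}
\langle\Tr(Ze^{-t\Delta})\rangle\ \text{ is a polynomial in }t^{-1}.
\end{equation}

The heat expansion of a smooth family may be differentiated term by term in the parameter \cite[Section 1.9]{Gilkey}. So we can compute the Taylor coefficients in $\eps$ of $\langle\Tr e^{-tL_{g_\eps}}\rangle$ from Duhamel's formula. In case (2), write $L_{g_\eps}=P+R$ with $P=\Delta+\eps D$. Then
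\[
\Tr e^{-tL_{g_\eps}}=\Tr e^{-tP}-t\Tr(Re^{-tP})+\eps^4I_B(t)+O(\eps^5),
\]
and the Taylor series of $e^{-tP}$ is $\sum_n\frac{(-\eps t)^n}{n!}D^ne^{-t\Delta}$. By \eqref{eq:Poly},
\[
\langle\Tr e^{-tL_{g_\eps}}\rangle=1+\sum_{n=1}^4\eps^n\theta_n(t)+\eps^4\langle I_B\rangle+O(\eps^5),
\]
where $\theta_n$ involves no power of $t$ above $t^n$. The logarithm has the same form. Since $\kappa_1=1+O(\eps)$, this proves (2). In case (1), the same argument with $P=\Delta$ gives $1+\eps\theta_1+\eps^2(\theta_2+\langle I_B\rangle)+O(\eps^3)$, and the claim follows.
\end{proof}

\begin{lem}\label{lem:Pole}
Put $W(k,l)=\Tr(B\Pi_kB\Pi_l)$. Suppose that there is a finite set $J$ such that $W(k,k+d)=0$ for $d\notin J$, and that for $d\in J$ there is a polynomial $w_d$ with $W(k,k+d)=w_d(k)$ for all large $k$. Then
\[
q(B)=\frac1{60}\sum_{d\in J}d^4\,w_d(-d/2).
\]
\end{lem}

\begin{proof}
Since $W$ is symmetric, integration in $s$ gives
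\[
e^{-t}I_B(t)=t\sum_ke^{-tk^2}\sum_{d\ne0}\frac{W(k,k+d)}{d(2k+d)}+\frac{t^2}2\sum_ke^{-tk^2}W(k,k).
\]
Let $R(k)$ be a sequence that agrees for large $k$ with a rational function $\sum_nr_nk^{-n}$. The Mellin transform of $\sum_kR(k)e^{-tk^2}$ is $\Gamma(s)\sum_kR(k)k^{-2s}$, and its residue at $s=\frac12-n$ comes from the pole of $r_{2n}\zeta(2s+2n)$. So the coefficient of $t^{n-1/2}$ in the expansion of this sum is $\frac12\Gamma(\frac12-n)r_{2n}$.

We need the coefficient of $t^{7/2}$ in $e^{-t}I_B$. The second sum contributes nothing, since a polynomial has $r_4=0$. For the first sum, expanding the polar parts at $k=-d/2$ gives
\[
r_6=\sum_{d\neq0}\frac{w_d(-d/2)}{2d}\Big(-\frac d2\Big)^5=-\frac1{64}\sum_dd^4w_d(-d/2).
\]
It remains to multiply by $\frac4{\sqrt\pi}\cdot\frac12\Gamma(-\frac52)=-\frac{16}{15}$.
\end{proof}

\subsection{Scalar and trace-free perturbations}
Suppose that $A=g^{-1}$ varies by $c\phi I$ and that $\log\det A$ varies by $e\phi$, where $\phi$ is a function. By \eqref{eq:Lg}, the operator $L_g$ then varies by
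\[
B_{c,e}(\phi)=c\,P_{\phi I}+\tfrac e4(\Delta\phi).
\]
A conformal change has $e=3c$. We will also meet a second-order variation with $e\ne3c$.

\begin{lem}\label{lem:Scalar}
For $\phi\in\cH_N$ and $\lambda=N^2-1$,
\[
q\big(B_{c,e}(\phi)\big)=-\frac{\|\phi\|^2}{3840\,N}\sum_{d\in J_N}d^6\big(c(d^2-4-2\lambda)+e\lambda\big)^2.
\]
\end{lem}

\begin{proof}
Regarding $\phi$ as a multiplication operator, we have $2P_{\phi I}=\phi\circ\Delta+\Delta\circ\phi-\lambda\phi$. Therefore
\[
\Pi_kB_{c,e}(\phi)\Pi_l=\big(\tfrac c2(k^2+l^2-2-\lambda)+\tfrac{e\lambda}4\big)\,\Pi_k\phi\Pi_l .
\]
By the Clebsch--Gordan rule, $C^{(1)}_{k-1}C^{(1)}_{l-1}$ is the sum of the $C^{(1)}_{n-1}$ over $n=|k-l|+1,|k-l|+3,\dots,k+l-1$. Hence $\Tr(\phi\Pi_k\phi\Pi_l)$ vanishes unless $l-k\in J_N$, and in that case it equals $kl\|\phi\|^2/N$ for large $k$. Now substitute $k=-d/2$ and $l=d/2$, as prescribed by Lemma~\ref{lem:Pole}.
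\end{proof}

\begin{lem}\label{lem:TT}
For $h\in\cT_N^\pm$,
\[
q(P_h)=-\frac{(N^2-1)\|h\|^2}{15360\,N(N^2-4)}\sum_{d\in J_{N-2}}d^6\big((N+d)^2-1\big)\big((N-d)^2-1\big).
\]
\end{lem}

\begin{proof}
Write $C_n=C_n^{(3)}$, with $C_n=0$ for $n<0$. For $x,y\in S^3$, let $y^\top$ be the projection of $y$ to $T_xS^3$, and put $h_x(y,y)=h_x(y^\top,y^\top)$. Since $h$ is divergence-free, $P_hu=-h^{ij}\nabla_i\nabla_ju$. The Hessian of a linear function is a multiple of $g_0$, the tensor $h$ is trace-free, and $(C^{(1)}_{k-1})''=8C_{k-3}$. So $P_h\Pi_k$ has kernel $-8k\,C_{k-3}(x\cdot y)\,h_x(y,y)$. It follows that $W(k,l)=64\,kl\,(T_fh,h)_{L^2}$, where $f=C_{k-3}C_{l-3}$ and
\[
(T_fh)_x=\int_{S^3}f(x\cdot y)\,h_y(x,x)\;y^\top\otimes y^\top\,dy.
\]

The operator $T_f$ commutes with $\operatorname O(4)$, so it acts on $\cT_N^+\oplus\cT_N^-$ by a scalar $\theta$. To find $\theta$, take $h=z^{N-3}(z\,dw-w\,dz)^2$ and $x=(1,0)$. Then $h_x=dw^2$ has squared norm $4$, and $h_y(x,x)=z^{N-3}w^2$ at $y=(z,w)$. Pairing $(T_fh)_x$ with $d\bar w^2$ gives
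\[
4\theta=\int_{S^3}f(\operatorname{Re}z)\,z^{N-3}|w|^4\,dy .
\]
On $S^3$ the coordinate $z$ is uniformly distributed in the unit disc. With respect to $3|w|^4dy$ it therefore has the distribution of a complex coordinate on $S^7$. As $z^{N-3}$ is harmonic, the Funk--Hecke formula on $S^7$ yields
\[
\theta=\frac1{12\,C_{N-3}(1)}\int_{-1}^1C_{k-3}C_{l-3}C_{N-3}\,d\sigma,\qquad C_{N-3}(1)=\frac{N(N^2-1)(N^2-4)}{120},
\]
where $\sigma$ is the probability measure proportional to $(1-u^2)^{5/2}du$.

Dougall's formula \cite[Section 6.8]{AAR} states that $\int C_{n_1}C_{n_2}C_{n_3}\,d\sigma$ vanishes unless $s=\frac12(n_1+n_2+n_3)$ is an integer with $s\ge\max n_i$, in which case it equals
\[
\frac{(6)_s}{(4)_s}\prod_{i=1}^3\frac{(3)_{s-n_i}}{(s-n_i)!}=\frac{(s+4)(s+5)}{160}\prod_{i=1}^3(s-n_i+1)(s-n_i+2).
\]
Thus $W(k,l)=0$ unless $l-k\in J_{N-2}$. In that case, for large $k$,
\[
W(k,l)=\frac{kl\,\|h\|^2}{64\,N(N^2-1)(N^2-4)}\prod_{\pm,\pm}\big((N\pm k\pm l)^2-1\big),
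\]
with the product taken over all four choices of sign. Now apply Lemma~\ref{lem:Pole}.
\end{proof}

\subsection{The relation satisfied by the left-invariant metrics}

\begin{prop}\label{prop:Psi}
There is a real-analytic function $\Psi$ near $0\in\R^2$, with
\begin{equation}\label{eq:PsiOrder}
\Psi(u,v)=O(|u|^3+|uv|+v^2),
\end{equation}
such that $K_5=\Psi(K_2,K_3)$ for all left-invariant metrics near $g_0$. Two left-invariant metrics near $g_0$ with the same $K_2$ and $K_3$ are isometric up to scale.
\end{prop}

\begin{proof}
Up to scale, such a metric has $g^{-1}=I+x$ with $x\in\cL$ small. We regard $x$ as a trace-free symmetric $3\times3$ matrix, on which right translations act through conjugation by $\SO(3)$. Each $K_j$ is a symmetric analytic function of the eigenvalues of $x$. Hence it is a convergent power series in $s_2=\tr x^2$ and $s_3=\tr x^3$, to which we assign the weights $2$ and $3$.

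For $g^{-1}=I+\eps x$ we have $L_g=\Delta+\eps P_x$, and the left-invariant operator $P_x$ commutes with the Casimir operator $\Delta$. By Lemma~\ref{lem:Perturb}, with $B=0$ in part (2), the series $K_j$ has no monomial of weight less than $j$, for $j=2,3,5$. In particular $K_2=b_2s_2$ and $K_3=b_3s_3$ up to terms of higher weight.

We claim that $b_2b_3\ne0$. Consider the Berger metrics with $L_g=\Delta-\eps X_1^2$. On $\cH_k$, the operator $-X_1^2$ has the eigenvalues $m^2$, $m\in J_k$, each repeated $k$ times. The mean $M_n(k)$ of $m^{2n}$ over $J_k$ is an even polynomial in $k$, given by
\[
\sum_n(-1)^nM_n(k)\frac{r^{2n}}{(2n)!}=\frac{\sin kr}{k\sin r}.
\]
As in the proof of \eqref{eq:Poly}, the coefficient of $\eps^nt^n$ in $\langle\Tr e^{-tL_g}\rangle$ is $(-1)^nM_n(0)/n!$. We read off these numbers from $r/\sin r=1+\frac16r^2+\frac7{360}r^4+\frac{31}{15120}r^6+\cdots$. With $u=\eps t$, we find
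\[
\log\big(1+\tfrac13u+\tfrac7{30}u^2+\tfrac{31}{126}u^3+\cdots\big)=\tfrac13u+\tfrac8{45}u^2+\tfrac{512}{2835}u^3+\cdots .
\]
So $K_2\sim\frac8{45}\eps^2$ and $K_3\sim\frac{512}{2835}\eps^3$, which proves the claim.

Thus $(K_2,K_3)$ are analytic coordinates near the origin of the $(s_2,s_3)$-plane, and the change of coordinates preserves the filtration by weight. Let $\Psi$ be the expression of $K_5$ in these coordinates. It contains only monomials of weight at least five, which is \eqref{eq:PsiOrder}. Finally, $s_2$ and $s_3$ determine $x$ up to conjugation.
\end{proof}

We also record that pinched left-invariant metrics are close to round.

\begin{lem}\label{lem:Pinched}
If the sectional curvatures of $g_\alpha$ tend to $1$, then $\alpha\to(1,1,1)$.
\end{lem}

\begin{proof}
By \cite[Section 4]{Milnor}, there are real numbers $\mu_1,\mu_2,\mu_3$ such that the Ricci eigenvalues are $2\mu_2\mu_3$, $2\mu_3\mu_1$, $2\mu_1\mu_2$, and such that $4\alpha_1=(\mu_1+\mu_2)(\mu_1+\mu_3)$, and cyclically. The products $\mu_r\mu_s$ with $r\ne s$ tend to $1$. Hence so does $\mu_1^2=(\mu_1\mu_2)(\mu_1\mu_3)/(\mu_2\mu_3)$, and $\alpha_1\to1$. The same holds for $\alpha_2$ and $\alpha_3$.
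\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Homogeneous metrics as extremals of the heat invariants}\label{sec:Local}

In this section we study the smooth function
\[
F=\Psi(K_2,K_3)-K_5
\]
on an $H^5$-neighborhood of $g_0$. It is invariant under rescaling and diffeomorphisms. It vanishes on the left-invariant metrics, and hence, by inversion, on the right-invariant ones. Our goal is the following.

\begin{thm}\label{thm:Local}
There is an $H^5$-neighborhood $\mathcal U$ of $g_0$ on which $F\ge0$. If $g\in\mathcal U$ and $F(g)=0$, then $g$ is isometric to a left-invariant metric.
\end{thm}

The argument is a reduction of Lyapunov--Schmidt type. We first show that the Hessian of $F$ controls all directions other than $\cL$ and $\cR$. By symmetry, the interaction between $\cL$ and $\cR$ is then governed by a single number. We find its sign by testing on an explicit family of metrics.

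\subsection{The second variation}
By Lemma~\ref{lem:Perturb}(1) and \eqref{eq:PsiOrder}, the metric $g_0$ is a critical point of $F$. Moreover, the quadratic term $Q$ of $F$ at $g_0$ is given on smooth tensors by $Q(\dot g)=-q(\dot L_g)$. Let $\cW$ be the closure in $H^5$ of
\[
\bigoplus_{N\ge3}\cS_N\ \oplus\ \bigoplus_{N\ge4}\big(\cT_N^+\oplus\cT_N^-\big).
\]
The divergence-free tensors of class $H^5$ then form the space $\R g_0\oplus\cL\oplus\cR\oplus\cW$.

\begin{lem}\label{lem:Coercive}
There is $c_0>0$ such that $Q(w)\ge c_0\|w\|_{H^5}^2$ for all $w\in\cW$.
\end{lem}

\begin{proof}
The summands of $\cW$ are inequivalent, so they are orthogonal for $Q$ and for the invariant $H^5$ inner product. On a summand with index $N$ we have $\|w\|_{H^5}\le CN^5\|w\|$. It is therefore enough to show that $Q(w)\ge cN^{10}\|w\|^2$ on each summand, with $c>0$ independent of $N$.

For $h\in\cT_N^\pm$, the family $g_\eps^{-1}=\exp(\eps h)$ has determinant one, so $Q(h)=-q(P_h)$. For $N\ge4$ the sum in Lemma~\ref{lem:TT} is positive, and it is asymptotic to a positive multiple of $N^{11}$. This gives the bound.

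For $\phi\in\cH_N$, the family $g_\eps^{-1}=(1+\eps\phi)I$ and Lemma~\ref{lem:Scalar}, with $(c,e)=(1,3)$, give
\[
Q(\phi g_0)=\frac{\|\phi\|^2}{3840\,N}\sum_{d\in J_N}d^6(d^2+N^2-5)^2\ge c'N^{10}\|\phi\|^2\qquad(N\ge3).
\]
Since $F$ is invariant under diffeomorphisms and $g_0$ is critical, the Lie derivative $\nabla^2\phi$ lies in the kernel of the Hessian. So $w=\nabla^2\phi+(N^2-3)\phi g_0$ satisfies $Q(w)=(N^2-3)^2Q(\phi g_0)$, while $\|w\|\le CN^2\|\phi\|$.
\end{proof}

\subsection{Superpositions of left- and right-invariant deformations}\label{sec:Mixed}
Every left-invariant metric $g$ near $g_0$ is a critical point of $F$. This is an instance of Palais' principle of symmetric criticality \cite{Palais}. The functional $dF_g$ is invariant under left translations, so its value on a tensor equals its value on the left-invariant average of that tensor. The latter is zero, because $F$ vanishes on the left-invariant metrics. The same holds for right-invariant metrics.

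Thus, for $x\in\cL$ and $y\in\cR$, both $F$ and $dF$ vanish at $g_0+x+y$ whenever $x=0$ or $y=0$. Taylor's formula with integral remainder, applied in $x$ and then in $y$, gives
\begin{align*}
F(g_0+x+y)&=G(x,y)+O\big((|x|+|y|)|x|^2|y|^2\big),\\
dF_{g_0+x+y}&=T(x,y)+O\big((|x|+|y|)|x||y|\big).
\end{align*}
Here $G$ is quadratic in each variable, and $T$ is bilinear with values in the dual of $H^5$. Consequently, for every small symmetric tensor $w$ of class $H^5$,
\begin{equation}\label{eq:Taylor}
F(g_0+x+y+w)=G(x,y)+T(x,y)w+Q(w)+O\big(r\,(|x|^2|y|^2+\|w\|_{H^5}^2)\big),
\end{equation}
where $r=|x|+|y|+\|w\|_{H^5}$.

By Lemma~\ref{lem:Coercive}, the function $w\mapsto T(x,y)w+Q(w)$ has a unique minimizer $w_*(x,y)$ in $\cW$. It is bilinear and equivariant in $(x,y)$. The minimum of $G+Tw+Q(w)$ is invariant, and quadratic in each of $x$ and $y$. One factor of $S^3\times S^3$ acts irreducibly on $\cL$ and trivially on $\cR$, and the other does the reverse. So this minimum is $\mu|x|^2|y|^2$ for a constant $\mu$, and
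\begin{equation}\label{eq:Square}
G(x,y)+T(x,y)w+Q(w)=\mu|x|^2|y|^2+Q\big(w-w_*(x,y)\big)\qquad(w\in\cW).
\end{equation}

\begin{prop}\label{prop:Mu}
The constant $\mu$ is positive.
\end{prop}

\begin{proof}
Consider the unit Killing fields $X(p)=p\qi$ and $Y(p)=\qi p$, which generate a maximal torus. The function $g_0(X,Y)$ is a component of the Hopf map. Hence $\phi=g_0(X,Y)^2-\frac13$ lies in $\cH_5$, where it spans the line fixed by the torus. For $c\in\R$, define metrics $g_\eps$ by
\[
g_\eps^{-1}=(1+c\eps^2\phi)\,(I+\eps X\otimes X+\eps Y\otimes Y).
\]
The second factor has determinant $(1+\eps)^2-\eps^2g_0(X,Y)^2$. So, up to a constant depending on $\eps$, we have $\log\det g_\eps^{-1}=(3c-1)\eps^2\phi+O(\eps^3)$. By \eqref{eq:Lg},
\[
L_{g_\eps}=\Delta-\eps(X^2+Y^2)+\eps^2B_{c,\,3c-1}(\phi)+O(\eps^3).
\]
The operator $X^2+Y^2$ commutes with $\Delta$. By Lemma~\ref{lem:Perturb} and \eqref{eq:PsiOrder}, we get $\Psi(K_2,K_3)=O(\eps^5)$. Lemma~\ref{lem:Scalar}, with $N=5$ and $\lambda=24$, now gives $F(g_\eps)=\Phi(c)\eps^4+O(\eps^5)$, where
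\begin{align*}
\Phi(c)&=\frac{\|\phi\|^2}{19200}\sum_{d\in J_5}d^6\big(c(d^2+20)-24\big)^2\\
&=\frac{\|\phi\|^2}{9600}\big(2^6(24c-24)^2+4^6(36c-24)^2\big).
\end{align*}
The two squares have no common zero, so $\Phi(c)>0$ for \emph{every} $c$.

It remains to see that some choice of $c$ realizes the minimum. Put $x=X\otimes X-\frac13I\in\cL$ and $y=Y\otimes Y-\frac13I\in\cR$. Inverting the matrix $g_\eps^{-1}$ and rescaling by a constant $1+O(\eps)$, we obtain the metric
\[
g_0+x_\eps+y_\eps+\eps^2(xy+yx-c\phi g_0)+O(\eps^3),
\]
with $x_\eps=-\eps x+O(\eps^2)\in\cL$ and $y_\eps=-\eps y+O(\eps^2)\in\cR$. Pulling back by the time-one flow of $\frac12b\eps^2\nabla\phi$, where $b\in\R$, adds $b\eps^2\nabla^2\phi+O(\eps^3)$.

Both $xy+yx$ and $w_*(x,y)$ are values of equivariant bilinear maps on $\cL\times\cR$. They therefore lie in the isotypic component of $V_5\otimes V_5$. They are also fixed by the torus, so they are linear combinations of $\phi g_0$ and $\nabla^2\phi$. We can thus choose $b$ and $c$ so that the resulting metric is
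\[
g_0+x_\eps+y_\eps+\eps^2w_*(x,y)+O(\eps^3).
\]
By \eqref{eq:Taylor} and \eqref{eq:Square}, $F(g_\eps)=\mu|x|^2|y|^2\eps^4+O(\eps^5)$. Hence $\mu|x|^2|y|^2=\Phi(c)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Local}]
By Ebin's slice theorem \cite{Ebin} (see also \cite{FM}), every metric sufficiently $H^5$-close to $g_0$ is isometric, by a diffeomorphism of class $H^6$, to $g_0+h$ with $h$ divergence-free and as small as we please in $H^5$. After rescaling, we may assume that $g=g_0+x+y+w$ with small $x\in\cL$, $y\in\cR$ and $w\in\cW$. Note that $\|w_*(x,y)\|_{H^5}\le C|x||y|$. So \eqref{eq:Taylor}, \eqref{eq:Square}, Lemma~\ref{lem:Coercive} and Proposition~\ref{prop:Mu} give a constant $c_1>0$ such that
\[
F(g)\ge c_1\big(|x|^2|y|^2+\|w\|_{H^5}^2\big)
\]
once $\mathcal U$ is small enough. If $F(g)=0$, then $w=0$ and one of $x$, $y$ vanishes. Thus $g$ is left- or right-invariant, and inversion carries the second case to the first.
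\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{On hearing local homogeneity}\label{sec:Global}

We now show that a three-manifold whose heat invariants are nearly those of a spherical space form has a nearly round universal cover. Bootstrapping from the heat invariants to bounds on the curvature is the method of Anderson \cite{Anderson} and Brooks, Perry and Petersen \cite{BPP}. Li, Wu and Zhou have recently proved compactness for the three-manifolds with a fixed spectrum \cite{LWZ}. Here the spectrum varies and the volume may tend to zero, so we work throughout with volume-normalized $L^p$ norms $\|\cdot\|_p$.

Let $r_g$ denote the lowest eigenvalue of $\Ric$. We use the following two results on closed three-manifolds.
\begin{itemize}
\item If $\|(r_g-2)_-\|_2$ is smaller than a universal constant, then the diameter is at most $2\pi$ (Aubry \cite[Theorem 1.2]{Aubry}).
\item If the diameter is at most $2\pi$ and $\|(r_g)_-\|_2$ is smaller than a universal constant, then $\inf_{b\in\R}\|f-b\|_{3/2}\le C\|df\|_1$ for all functions $f$, with $C$ universal (Gallot \cite{Gallot} and Petersen--Sprouse \cite{PS}; see \cite[Section 2.2]{DWZ} for this formulation).
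\end{itemize}
By the usual iteration and Kato's inequality, the last estimate implies, for every tensor field $Z$,
\begin{equation}\label{eq:Sobolev}
\|Z\|_6\le C(\|\nabla Z\|_2+\|Z\|_2),\qquad \|Z\|_\infty\le C(\|\nabla Z\|_6+\|Z\|_6).
\end{equation}

\begin{prop}\label{prop:Compact}
Let $(M_i,g_i)$ be closed three-manifolds with $a_j/a_0\to1/j!$ for $1\le j\le5$. Then their sectional curvatures tend uniformly to $1$. Along a subsequence, their universal Riemannian covers are isometric to metrics on $S^3$ that converge to $g_0$ in $H^5$.
\end{prop}

\begin{proof}
Put $E=\Ric-2g_i$. By \eqref{eq:a012},
\[
\frac1{120}\big(\|\tr E\|_2^2+2\|E\|_2^2\big)=\frac{a_2}{a_0}-\frac{a_1}{a_0}+\frac12\longrightarrow0 .
\]
Hence \eqref{eq:Sobolev} holds for large $i$, with a uniform constant. Evaluating \eqref{eq:Leading} on the round sphere shows that $p_j(\Ric)=1/j!+O(|E|+|E|^j)$. For $j=3$, formula \eqref{eq:Leading} therefore gives
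\[
\|\nabla E\|_2^2\le o(1)+C\|E\|_2\|E\|_4^2\le o(1)\big(1+\|\nabla E\|_2^2\big).
\]
So $\|\nabla E\|_2\to0$ and $\|E\|_6\to0$. For $j=4$ we then get
\[
\|\nabla^2E\|_2^2\le o(1)+C\|E\|_2\|\nabla E\|_4^2\le o(1)\big(1+\|\nabla^2E\|_2^2\big).
\]
So $\|\nabla^2E\|_2$, $\|\nabla E\|_6$ and $\|E\|_\infty$ tend to zero. It follows that $\|R_5\|_1\to0$, and the case $j=5$ gives $\|\nabla^3E\|_2\to0$.

In dimension three, $\|E\|_\infty\to0$ means that the sectional curvatures tend to $1$. The universal covers are then compact, with bounded diameter and volume, and Klingenberg's estimate bounds their injectivity radii from below. Normalized norms are unchanged by finite covers. So $\nabla^kE\to0$ in $L^2$ on the covers, for $k\le3$.

By the Cheeger--Gromov compactness theorem \cite[Chapter 11]{Petersen}, a subsequence of the covers converges in $C^{1,\gamma}$, in harmonic charts of uniform size. The limit is simply connected and satisfies $\Ric=2g$, so it is $(S^3,g_0)$. In these charts,
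\[
-\tfrac12g^{ab}\partial_a\partial_bg_{rs}+\mathcal Q_{rs}(g,\partial g)=2g_{rs}+E_{rs},
\]
with $\mathcal Q$ quadratic in $\partial g$. Interior elliptic estimates, applied to the difference with the limit, improve the convergence first to $W^{2,p}$ for all finite $p$, and then successively to $H^3$, $H^4$ and $H^5$. The transition maps have harmonic components, so they converge in $H^6$. Patching the charts as usual yields diffeomorphisms under which the metrics converge to $g_0$ in $H^5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Inequality}]
Rescale so that $\kappa_1=1$. As $\eta\to0$, the ratios $a_j/a_0$ tend to $1/j!$ for $j\le5$. Proposition~\ref{prop:Compact} and an argument by contradiction show that, for small $\eta$, the universal cover of $(M,g)$ is isometric to a metric in $\mathcal U$, with curvature as close to $1$ as we wish. The $K_j$ are unchanged by covering. So Theorem~\ref{thm:Local} gives (1), and shows that equality implies local homogeneity.

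Conversely, suppose that $(M,g)$ is locally homogeneous. Its fundamental group is finite, so its universal cover is some $(S^3,g_\alpha)$, by the theorems of Singer and Sekigawa (see \cite[Section 1.1]{LSS2}). By Lemma~\ref{lem:Pinched}, $g_\alpha$ is close to $g_0$. Proposition~\ref{prop:Psi} now gives both the equality and (3).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{On hearing the deck group}\label{sec:Quotients}

In this section we prove Theorem~\ref{thm:Quotients}. When the $\alpha_s$ are distinct, a few low eigenvalues and the volume identify the deck group. For a Berger metric we recover the number of deck transformations in each conjugacy class. This requires an arithmetic argument, because the same eigenvalue can arise in many ways.

Put $S^1=\{e^{\qi\theta}\}$, and let $Q_8=\{\pm1,\pm\qi,\pm\qj,\pm\qk\}$. By \cite[Section 2.4]{LSS2}, the isometry group of $g_\alpha$ is $\rho(S^3\times Q_8)$ if the $\alpha_s$ are distinct, and it is $\rho(S^3\times(S^1\cup\qj S^1))$ if $\alpha_1\ne\alpha_2=\alpha_3$. A deck group need not lie in the identity component.

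\subsection{Groups acting freely}
Let $\Gamma\le\SO(4)$ be finite and act freely on $S^3$. Put $G=\rho^{-1}(\Gamma)$, and let $G_L$ and $G_R$ be its projections to the two factors. At least one of them is cyclic \cite[Theorem 4.10]{Scott}. The map $\rho(a,b)$ has a fixed point exactly when $a$ and $b$ are conjugate. In particular,
\begin{equation}\label{eq:Free}
G\text{ contains no pair }(a,b)\text{ in which both entries have order four.}
\end{equation}

\begin{lem}\label{lem:Groups}\leavevmode
\begin{enumerate}
\item Suppose that $G_L\le S^1$, and let $d=|G\cap(S^1\times1)|$. If $b\in G_R$ has order four, then $(\qi e^{\qi\pi/d},b)\in G$.
\item Suppose that $G_L$ is not cyclic. Then $G_R$ is cyclic and $|G_R|\ne4$. If $G_R\le S^1$, then $G$ is determined up to conjugation in $S^3\times1$ by $|G|$, $|G_R|$ and the conjugacy class of $G_L$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $(\qi a,b)\in G$. Squaring and multiplying by $(-1,-1)$ gives $(a^2,1)\in G$, so $a^d=\pm1$. If $a^d=1$, then $(\qi,b)\in G$, contrary to \eqref{eq:Free}. So $a^d=-1$, and the claim follows.

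(2) The cyclic group $G_R$ lies in a circle subgroup $Z$; we take $Z=S^1$ if $G_R\le S^1$. Let $n=|G|/|G_L|$. Then
\[
G=\{(a,b)\in G_L\times Z: b^n=\psi(a)\}
\]
for a homomorphism $\psi:G_L\to Z$. The group $G_L$ is binary dihedral or binary polyhedral, so $\Gamma$ has even order. The only involution acting freely is $-I$, so $(1,-1)\in G$ and $n$ is even. If $a$ has order four, then $\psi(a)^2=\psi(-1)=1$, and $\psi(a)\ne(-1)^{n/2}$ by \eqref{eq:Free}. Hence $\psi(a)=-(-1)^{n/2}$.

The elements of order four generate $G_L$, and so determine $\psi$, unless $G_L$ is binary tetrahedral. In that case they generate the commutator subgroup, which has index three. Then either $\psi$ is trivial, which happens exactly when $|G_R|=n$, or $\psi$ is one of two characters interchanged by the normalizer of $G_L$. This proves the last assertion.

Finally, suppose that $|G_R|=4$, so that $n$ is $2$ or $4$. If $n=4$, then $b^4=-1$ for some $b\in G_R$, which is absurd. If $n=2$, then $\psi$ takes values in $\{\pm1\}$ and is trivial on a subgroup of odd index. So $\psi$ is trivial and $|G_R|=2$, again a contradiction.
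\end{proof}

\subsection{Metrics with three distinct eigenvalues}

\begin{prop}\label{prop:Generic}
Suppose that the $\alpha_s$ are distinct and that $\max\alpha_s/\min\alpha_s<35/24$. Then isospectral quotients of $(S^3,g_\alpha)$ are isometric.
\end{prop}

\begin{proof}
The eigenvalues of $-\sum\alpha_sX_s^2$ on $\cH_k$ lie between $(k^2-1)\min\alpha_s$ and $(k^2-1)\max\alpha_s$. By hypothesis, the intervals for $k=3$ and $k=5$ are disjoint from each other and from all the rest. So the spectrum of the quotient by $\Gamma$ determines the eigenvalues on the invariant subspaces $\cH_3^\Gamma$ and $\cH_5^\Gamma$. Through the volume, it also determines $|G|$.

The Laplacian acts on the second factor of $\cH_k=V_k\otimes V_k$. Realize $V_3$ and $V_5$ as the harmonic polynomials of degrees one and two on the imaginary quaternions, with coordinates $u_1,u_2,u_3$. Let $\Sigma=\alpha_1+\alpha_2+\alpha_3$. Then $u_s$ has eigenvalue $\lambda_s=4(\Sigma-\alpha_s)$, and $u_2u_3$, $u_3u_1$, $u_1u_2$ have the three distinct eigenvalues $4\Sigma+12\alpha_s$. The plane of diagonal harmonic quadratics is preserved by the Laplacian and fixed pointwise by $Q_8$. Writing $(e_1,e_2,e_3)=(\qi,\qj,\qk)$, we claim the following.

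\medskip
\begin{center}
\begin{tabular}{|l|c|c|}\hline
 & eigenvalues & number of distinct\\
 & on $\cH_3^\Gamma$ & eigenvalues on $\cH_5^\Gamma$\\ \hline
$G_R=\{\pm1\}$, $G_L$ cyclic & $\lambda_1,\lambda_2,\lambda_3$ & not needed\\
$G_R=\{\pm1\}$, $G_L$ binary dihedral & none & at least $3$\\
$G_R=\{\pm1\}$, $G_L$ binary polyhedral & none & $0$\\
$G_R=\langle e_s\rangle$ & $\lambda_s$ & not needed\\
$G_R=Q_8$ & none & $1$ or $2$\\ \hline
\end{tabular}
\end{center}
\medskip

In the first three rows $\Gamma$ acts by left translations, and the entries record whether $G_L$ has invariants in $V_3$ and $V_5$. In the last two rows $G_L$ is cyclic by Lemma~\ref{lem:Groups}(2), and we may assume that $G_L\le S^1$. It then fixes a non-zero vector in $V_3$ and in $V_5$, which produces the eigenvalues listed.

No others occur. Suppose that $(a,e_s)\in G$ fixes $v\otimes u_r\neq 0$ with $r\ne s$. Then $a$ acts on $v\in V_3$ by $-1$, so $a$ has order four, contrary to \eqref{eq:Free}. If $G_R=Q_8$, then by Lemma~\ref{lem:Groups}(1) there is a single $a$ with $(a,e_s)\in G$ for all $s$. Since $e_1$ and $e_2$ act on $u_2u_3$ with opposite signs, no non-zero vector $v\otimes u_2u_3$ is invariant. The same applies to $u_3u_1$ and $u_1u_2$.

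Thus the spectrum determines the row, and also $s$ in the fourth row. In each of the first three rows, $\Gamma$ is determined by its order up to conjugation by a left translation. In the last two, Lemma~\ref{lem:Groups}(1) determines $G$ from $G_R$ and $d=|G|/|G_R|$.
\end{proof}

\subsection{Berger metrics}
We normalize $\alpha=(1+\tau,1,1)$ with $\tau>-1$ and $\tau\ne0$, and we put $\nu=2/(1+\tau)$. The eigenvalues of the Laplacian on $\cH_k$ are $k^2+\tau m^2-1$, for $m\in J_k$. The next lemma lets us separate the contributions of the pairs $(k,m)$.

\begin{lem}\label{lem:Arithmetic}
Suppose that $\nu\notin\{3,4,\dots\}$. Let $f_0(k,m)$ and $f_1(k,m)$ be real functions on $\Z^2$ that are periodic in both variables, even in $m$, and zero when $k+m$ is even. Suppose that $f_0$ is odd in $k$, and that
\begin{equation}\label{eq:Sum}
\sum_{|m|<k,\ k^2+\tau m^2=r}\big(kf_1(k,m)+f_0(k,m)\big)=0
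\end{equation}
for every real $r$ that is not the square of an integer. Then $f_0=f_1=0$.
\end{lem}

\begin{proof}
If $\tau$ is irrational, then $r$ determines $k$ and $|m|$. So $kf_1+f_0=0$ for $0<m<k$, and periodicity gives the claim.

Let $\tau$ be rational. Consider the algebra $\K=\Q[\omega]/(\omega^2+\tau)$, which is a quadratic field or $\Q\times\Q$, and let $\cO$ be its maximal order. Identify $(k,m)$ with $v=k+m\omega$, so that $\Nm v=k^2+\tau m^2$ and $\bar v=k-m\omega$, and write $k=k(v)$. Extend $f_0$ and $f_1$ by zero to $\K$. Let $U$ be the identity component of the group of elements of norm one in $\K\otimes\R$. The cone $C=\{|m|<k\}$ and its two boundary rays lie in $\R_{>0}U$.

Choose an integer $D\ge1$ such that $\Z+\Z\omega\subset D^{-1}\cO$ and such that $D\cO$ consists of periods of $f_0$ and $f_1$. If $\varpi\in1+D^2\cO$, then $f_i(\xi\varpi)=f_i(\xi)$ for all $\xi\in D^{-1}\cO$. Call such a $\varpi\in\R_{>0}U$ \emph{admissible} if its norm is prime (when $\K$ is a field), or if its two components are distinct primes (when $\K=\Q\times\Q$). Every non-empty open subcone of $\R_{>0}U$ contains admissible elements of arbitrarily large norm. For fields this is Hecke's theorem on primes in sectors and ray classes \cite{Hecke}, \cite[Chapter XV]{Lang}. For $\Q\times\Q$ it follows from the prime number theorem for arithmetic progressions.

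Fix a lattice point $\xi_0\in\R_{>0}U$, and let $c=\Nm\xi_0$. For $x\in U$, define
\[
S_0(x)=\sum f_0(\xi),\qquad S_1(x)=\sum f_1(\xi)\,\xi,
\]
where both sums run over the finitely many $\xi\in D^{-1}\cO$ with $\Nm\xi=c$ and $\xi x\in C$. These are step functions on $U$, with locally finitely many jumps.

Let $\varpi$ be admissible with large norm $P$, and suppose that $x=\varpi/\sqrt P$ lies in a fixed compact subset of $U$. Then $cP$ is not a square. Moreover, if $v\in D^{-1}\cO\cap C$ has norm $cP$, then exactly one of $v$ and $\bar v$ has the form $\xi\varpi$ with $\xi\in D^{-1}\cO$. For fields this is unique factorization of ideals. For $\Q\times\Q$, the two components of $Dv$ are of comparable size, so the two large primes cannot divide the same component. The summands in \eqref{eq:Sum} are the same for $v$ and $\bar v$. Hence \eqref{eq:Sum}, with $r=cP$, becomes
\[
\sqrt P\;k\big(xS_1(x)\big)+S_0(x)=0 .
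\]
On an arc where $S_0$ and $S_1$ are constant, let $P\to\infty$ while $x$ tends to an arbitrary point of the arc. We find that $k(xS_1)=0$ along the arc. Since the arc spans $\K\otimes\R$, we get $S_1=0$, and then $S_0=0$.

So all the jumps of $S_0$ and $S_1$ vanish. The endpoints of the arc $C\cap\{\Nm=c\}$ differ by the factor
\[
u=\frac{1+\omega}{1-\omega}=(\nu-1)+\nu\omega\in U .
\]
At the moment when $\xi_0x$ enters $C$, the point $u\xi_0x$ leaves it, and no other term changes. Hence $f_0(u\xi_0)=f_0(\xi_0)$ and $f_1(u\xi_0)\,u=f_1(\xi_0)$. As $u\notin\R$, we conclude that $f_1(\xi_0)=0$.

Suppose that $f_0(\xi_0)\ne0$, where $\xi_0=k+m\omega$. By iteration, every $u^n\xi_0$ with $n\ge0$ is a lattice point. So $u$ is integral, and its trace $2\nu-2$ is an integer. The coefficient of $\omega$ in $u\xi_0$, which is $\nu(k+m)-m$, is also an integer. Since $k+m$ is odd, $\nu$ is an integer. Our hypotheses leave only $\nu=1$. But then $u^2=-1$, so that $f_0(\xi_0)=f_0(-\xi_0)=-f_0(\xi_0)$, a contradiction. Thus $f_0$ and $f_1$ vanish on $C$, and by periodicity they vanish everywhere.
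\end{proof}

\begin{prop}\label{prop:Berger}
If $\nu\notin\{3,4,\dots\}$, then isospectral quotients of the non-round Berger sphere $(S^3,g_\alpha)$ are isometric.
\end{prop}

\begin{proof}
Let $\Gamma$ and $\Gamma'$ be the deck groups, with preimages $G$ and $G'$. The volumes agree, so $|G|=|G'|$. Put $G_0=G\cap(S^3\times S^1)$, and define $G_0'$ likewise. For $k\in\Z$, let $\chi_k$ be the class function on $S^3$ with $\chi_k(e^{\qi\theta})=\sin k\theta/\sin\theta$. For $k\ge1$ it is the character of $V_k$. Set
\[
n_G(k,m)=\frac1{|G|}\sum_{(a,b)\in G_0}\chi_k(a)\,b^m .
\]
This is real and even in $m$, because $G_0$ is closed under inversion. It is odd in $k$, and it vanishes when $k+m$ is even, because $(-1,-1)\in G_0$. The terms with $a=\pm1$ add up to $k$ times a periodic function, and the other terms are periodic.

For $m\neq0$, the elements of $G\setminus G_0$ interchange the subspaces of $\cH_k$ of weights $m$ and $-m$ for $1\times S^1$. So, for $0<m<k$, the $\Gamma$-invariant part of the sum of these two subspaces has dimension $n_G(k,m)+n_G(k,-m)$. The weight $m=0$ contributes only eigenvalues of the form $k^2-1$. Therefore Lemma~\ref{lem:Arithmetic} applies to $n_G-n_{G'}$, and $n_G=n_{G'}$. The functions $\chi_k(a)b^m$, $k\geq 1$, are all the irreducible characters of $S^3\times S^1$. It follows that $G_0$ and $G_0'$ meet every conjugacy class of $S^3\times S^1$ in the same number of elements.

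Suppose first that one of the left projections, say $G_L$, is not cyclic. By Lemma~\ref{lem:Groups}(2), $G_R$ is cyclic and not of order four, so it lies in $S^1$. Thus $G=G_0$, and a comparison of orders gives $G'=G_0'$. The class counts determine $|G_R|$ and $|G\cap(1\times S^1)|$, hence $|G_L|$. They also determine the largest order of an element of $G_L$. A finite subgroup of $S^3$ is determined up to conjugacy by its order and the largest order of its elements. By Lemma~\ref{lem:Groups}(2), $G$ and $G'$ are conjugate in $S^3\times1$.

Otherwise, we may assume that $G_L,G_L'\le S^1$. The group $\rho(G_0)$ acts freely by rotations on the circle $S^1$, so it is cyclic. Hence $G_0$ is generated by $(-1,-1)$ and one further element $(a,b)$. The group $G_0'$ contains $(a,b)$ or $(a^{-1},b)$. After conjugating $G'$ by $(\qj,1)$ if necessary, we have $G_0\le G_0'$, and so $G_0=G_0'$. If $G=G_0$, we are done. If not, conjugate each of $G$ and $G'$ by an element of $1\times S^1$ so that its right projection contains $\qj$. This does not change $G_0$. By Lemma~\ref{lem:Groups}(1), both groups are now generated by $G_0$ and $(\qi e^{\qi\pi/d},\qj)$, where $d=|G_0\cap(S^1\times1)|$.

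All of these conjugations are by isometries of $g_\alpha$, so the quotients are isometric.
\end{proof}

\subsection{The proofs of Theorems~\ref{thm:Quotients} and \ref{thm:Main}}

\begin{proof}[Proof of Theorem~\ref{thm:Quotients}]
The round case is proved in \cite{IY, Yamamoto, Ikeda}. A Berger metric satisfying (2) also satisfies (1), after a permutation of the $\alpha_s$, since $35/24<3/2$. The remaining cases are Propositions~\ref{prop:Generic} and \ref{prop:Berger}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Rescale so that the curvature of $(M,g)$ lies in $[\delta,1]$. The fundamental group is finite, so the universal cover is some $(S^3,g_\alpha)$. By Lemma~\ref{lem:Pinched}, we can choose $\delta$ so close to $1$ that every such $g_\alpha$ has $|K_j|<\eta$ for $2\le j\le5$ and $\max\alpha_s/\min\alpha_s<35/24$. This choice does not involve the fundamental group. By Theorem~\ref{thm:Inequality}(2), the manifold $(M,g)$ satisfies $K_5=\Psi(K_2,K_3)$.

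Let $(M',g')$ be a closed Riemannian manifold isospectral to $(M,g)$. It has dimension three and the same heat invariants. By Theorem~\ref{thm:Inequality}(2) and (3), it is locally homogeneous, with universal cover $(S^3,g_\alpha)$. By Theorem~\ref{thm:Quotients}, it is isometric to $(M,g)$.
\end{proof}

\end{document}
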